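\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
{\theoremstyle{definition}\newtheorem{Remark}[Theorem]{Remark}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\ti}{\tilde}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\title{Nonlinear Transverse Stability of All Toda Waves\\
and Persistence of the Toda Shock Wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every solution of the two-dimensional Toda lattice whose
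interaction forces are bounded on finite time intervals is nonlinearly stable
for all times: an $L^1$-type perturbation of the data changes it in the
supremum norm by at most a time-independent multiple of the size of the
perturbation. This covers the Toda shock wave, finite gap waves and multi-line
solitons. For an arbitrary bounded plane wave and an arbitrarily large
perturbation we find the long-time asymptotics in the region $|y|=o(\sqrt t)$.
The perturbation rescales the norming constants of the eigenvalues and leaves no
other trace. In one dimension the same estimate shows that a chain whose forces
are $\eta$-close to the Toda forces follows any bounded Toda solution for times
of order $\eta^{-1/3}$. The theta-function asymptotics of the shock wave,
phases included, therefore persist under transverse perturbations and, on this
time scale, in nonintegrable chains.

\medskip\noindent
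{\it 2020 Mathematics Subject Classification:} 37K45; 37K40; 37K60; 35B35; 15B48
\end{abstract}

\section{Introduction}

The Toda lattice
\begin{equation}\label{tl}
\pa_t^2q_n=F_n(q):=\E^{q_{n-1}-q_n}-\E^{q_n-q_{n+1}},\qquad (n,t)\in\Z\times\R_+,
\end{equation}
is the basic solvable model for a shock running through a chain of particles.
In the variables
\begin{equation}\label{flaschka}
a(n,t)=\tfrac12\E^{(q_n-q_{n+1})/2},\qquad b(n,t)=-\tfrac12\pa_tq_n
\end{equation}
it is an isospectral flow of the Jacobi operator
$(H(t)x)_n=a(n-1,t)x_{n-1}+b(n,t)x_n+a(n,t)x_{n+1}$. We call a solution
{\it bounded} if $H:=H(0)$ is a bounded operator. Such a solution is global and
satisfies $\|H(t)\|=\|H\|$, see \cite{tjac}. It is a {\it shock wave} if,
exponentially fast,
\begin{equation}\label{shock}
(a,b)(n,0)\to(\tfrac12,0)\ \text{ as } n\to+\infty,\qquad
(a,b)(n,0)\to(a_-,b_-)\ \text{ as } n\to-\infty,
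\end{equation}
where $a_->0$ and $b_-+2a_-<-1$.

The oscillations behind such a shock were observed numerically in \cite{hs,hfm}
and analysed by Venakides, Deift, and Oba \cite{vdo}. Nonlinear steepest descent
later produced the asymptotics in the main regions of the $(n,t)$ half plane
\cite{emt,empt}. For the middle region the sharpest statement is due to Egorova
and Michor \cite[Theorem~1.1]{em}. Let $\aleph$ be the number of eigenvalues in
the gap $(b_-+2a_-,-1)$. There are velocities $\xi_{\aleph+1}<\dots<\xi_0$ and
explicit phases $\Delta_1,\dots,\Delta_{\aleph+1}$ such that for small
$\varepsilon>0$ and
$\frac nt\in\mathcal I^j_\varepsilon:=[\xi_j+\varepsilon,\xi_{j-1}-\varepsilon]$,
\begin{equation}\label{EM}
a(n,t)=\hat a(n,t,\Delta_j)+O\big(\E^{-C(\varepsilon)t}\big),\qquad
b(n,t)=\hat b(n,t,\Delta_j)+O\big(\E^{-C(\varepsilon)t}\big).
\end{equation}
Here $\{\hat a,\hat b\}$ is the finite gap solution with spectrum
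$[b_--2a_-,b_-+2a_-]\cup[-1,1]$ and phase $\Delta_j$.

These results concern an exactly integrable chain, in one space dimension, with
data exponentially close to a step. A shock in a solid has none of these
properties, and one would like to know how much of \eqref{EM} survives without
them. This is a question about the dependence of the Toda flow on its data over
long times, for which the general bounds grow exponentially in $t$ \cite{ist}.

Transverse perturbations are described by the two-dimensional Toda lattice
\cite{mikh},
\begin{equation}\label{2d}
(\pa_t^2-\pa_y^2)q_n=F_n(q),\qquad (n,y,t)\in\Z\times\R\times\R_+,
\end{equation}
whose long-wave limit is the KP-II equation. Solutions of \eqref{tl} are the
{\it plane waves} of \eqref{2d}. Stability theory has so far dealt with special
solutions. In one dimension, Toda solitons and multi-solitons are asymptotically
stable \cite{mp,bhw}. Mizumachi proved nonlinear stability of the line soliton
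of KP-II \cite{mizKP} and, recently, {\it linear} stability of the line soliton
of \eqref{2d} \cite{miz}. Shock waves of the two-dimensional lattice are studied
in \cite{cbck}. We know of no nonlinear stability theorem for a nonconstant
solution of \eqref{2d}. For nonintegrable chains, the long-time comparisons with
\eqref{tl} that we know control conserved quantities or energies of packets of
modes, not trajectories \cite{gmmp,bp,bcm}.

We treat all solutions at once. The new features are:
\begin{itemize}\itemsep=0pt
\item nonlinear stability for all times, with no assumption on the spectrum of
the wave or on its behavior at infinity,
\item perturbations of arbitrary size,
\item an explicit description of what remains of a transverse perturbation as
$t\to\infty$,
\item control of trajectories of nonintegrable chains for times that are a power
of the inverse perturbation.
\end{itemize}

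A solution of \eqref{2d} is called {\it admissible} if every $q_n$ is of class
$C^2$ and
\[
A_T:=\sup\big\{\E^{q_n(y,t)-q_{n+1}(y,t)}\colon n\in\Z,\ y\in\R,\ 0\le t\le T\big\}<\infty
\qquad\text{for all } T>0 .
\]
Bounded plane waves are admissible, and so are the usual regular multi-line
solitons and real finite gap solutions. We perturb the data of $q$ by
\begin{equation}\label{pert}
\ti q_n(y,0)=q_n(y,0)+\alpha_n(y),\qquad
\pa_t\ti q_n(y,0)=\pa_tq_n(y,0)+\beta_n(y),
\end{equation}
where $\alpha_n\in C^2(\R)$ and $\beta_n\in C^1(\R)$. With
$\|g\|_1=\sum_n\int_\R|g_n(y)|\dd y$, the size of the perturbation is
\[
\varrho=\varrho(\alpha,\beta):=\|\alpha\|_1+\|\alpha'\|_1+\|\beta\|_1 .
\]
Our main result is

\begin{Theorem}\label{th:stab}
Let $q$ be an admissible solution of \eqref{2d} and let
$\varrho\le\varrho_0<\infty$. Then \eqref{2d}, \eqref{pert} has a unique
admissible solution $\ti q$, and
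\begin{equation}\label{main}
\sup_{n\in\Z,\ y\in\R,\ t\ge0}|\ti q_n(y,t)-q_n(y,t)|\le C\varrho ,
\end{equation}
where $C$ depends only on $A_1$ and $\varrho_0$. Moreover, any two admissible
solutions with the same initial positions $(\alpha=0)$ satisfy
\begin{equation}\label{main2}
|\ti q_n(y,t)-q_n(y,t)|\le\frac12\sum_{m\in\Z}\int_{y-t}^{y+t}|\beta_m(y')|\dd y' .
\end{equation}
\end{Theorem}

For plane waves we can identify the lasting effect of the perturbation. If $\la$
is an eigenvalue of $H$, let $\psi_\la(\cdot,t)$ be the real normalized
eigenvector of $H(t)$ and put
$\theta_\la(n,t)=\sum_{k\le n}\psi_\la(k,t)^2$.

\begin{Theorem}\label{th:asym}
Let $q$ be a bounded solution of \eqref{tl}, let $\varrho<\infty$, and let
$\ti q$ be the solution of \eqref{2d}, \eqref{pert}. There are numbers
$\kappa_\la>0$, indexed by the eigenvalues of $H$, with
$|\log\kappa_\la|\le C(\|H\|,\varrho)\varrho$, such that as $t\to\infty$
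\begin{equation}\label{asym}
\ti q_n(y,t)=q_n(t)+\sum_\la\log\frac{1+(\kappa_\la-1)\theta_\la(n-1,t)}
{1+(\kappa_\la-1)\theta_\la(n,t)}+o(1).
\end{equation}
The error is uniform in $n\in\Z$ and $|y|\le\omega(t)$, for any given function
$\omega(t)=o(\sqrt t)$. In particular, if $H$ has no eigenvalues, then
$\ti q-q\to0$ uniformly in this region.
\end{Theorem}

Finally, we consider the Fermi--Pasta--Ulam--Tsingou chain
\begin{equation}\label{fpu}
\pa_t^2\ti q_n=V_{n-1}'(\ti q_{n-1}-\ti q_n)-V_n'(\ti q_n-\ti q_{n+1}),
\end{equation}
whose potentials may depend on the site.

\begin{Theorem}\label{th:fpu}
Let $q$ be a bounded solution of \eqref{tl}, and let $\mathcal R$ be an interval
containing all numbers $q_n(t)-q_{n+1}(t)+s$ with $|s|\le2$. Assume that the
functions $V_n'$ are Lipschitz on $\mathcal R$, uniformly in $n$, and that for
all $n\in\Z$ and $r\in\mathcal R$
\[
|V_n'(r)-\E^r|\le\eta,\qquad
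|\ti q_n(0)-q_n(0)|+|\pa_t\ti q_n(0)-\pa_tq_n(0)|\le\eta .
\]
There is a constant $C$, depending only on $\|H\|$, such that the solution of
\eqref{fpu} exists and obeys
\begin{equation}\label{shadow}
\sup_n\big(|\ti q_n(t)-q_n(t)|+|\pa_t\ti q_n(t)-\pa_tq_n(t)|\big)\le C\eta(1+t)^3
\end{equation}
as long as the right-hand side is at most $\frac12$.
\end{Theorem}

For the shock wave this gives the following, where $\ti a$, $\ti b$ are formed
from $\ti q$ by \eqref{flaschka}.

\begin{Corollary}\label{cor}
Let $q$ be a shock wave \eqref{shock} and let $\frac nt\in\mathcal I^j_\varepsilon$.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] For every transverse perturbation with $\varrho<\infty$, however
large, $\ti a(n,y,t)=\hat a(n,t,\Delta_j)+o(1)$ as $t\to\infty$, uniformly in
the sector and for $|y|\le\omega(t)=o(\sqrt t)$.
\item[$(ii)$] Under the assumptions of Theorem~{\rm\ref{th:fpu}}, the
asymptotics \eqref{EM} hold for $\ti a$, $\ti b$ with the same phases
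$\Delta_j$ and with an additional error $O(\eta t^3)$. In particular, they
describe the chain \eqref{fpu} for $1\ll t\ll\eta^{-1/3}$.
\end{enumerate}
\end{Corollary}

\begin{Remark}
$(i)$ Inequality \eqref{main2} does not involve the solution at all. Its constant
is the one in d'Alembert's formula for a free string, and letting $t\to0$ shows
that it is optimal.

$(ii)$ Each term in \eqref{asym} is the change of $q$ under the double
commutation which rescales the norming constant of $\la$, see \cite{gt}. Thus
the solitons are displaced, and the continuous spectrum, whatever its type,
keeps no memory of the perturbation. For compactly supported perturbations
$\kappa_\la$ is given by \eqref{kappa}. If in addition $\alpha=0$, then
$\log\kappa_\la=-\frac12\sum_m\psi_\la(m,0)^2\int\beta_m\dd y$ to first order in
$\beta$, so the sum in \eqref{asym} cannot be dropped.

$(iii)$ The proofs use no scattering theory. The solution formula of
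Lemma~\ref{lem:formula} is that of Leznov and Saveliev \cite{ls}, written for
the Cauchy problem. The positivity of the minors in it goes back to Karlin and
McGregor \cite{km}; for total positivity in the one-dimensional Toda lattice see
\cite{gs}. Our main observation is that these two facts bound the Riemann
function of the linearized equation by $\frac12$ around {\it every} solution.
Alekseev's variation of constants formula \cite{alek} turns this into a
nonlinear estimate. In Section~\ref{sec:limit} we borrow reflection positivity
from quantum field theory \cite{gj} to obtain an infinite-dimensional form of
Moser's sorting theorem \cite{moser}.

$(iv)$ Theorem~\ref{th:stab} holds for all $y$, but we do not find the
asymptotics outside $|y|=o(\sqrt t)$. We do not claim that the exponent $3$ in
\eqref{shadow} is optimal, and the behavior of a nonintegrable shock as
$t\to\infty$ with $\eta$ fixed remains open.
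\end{Remark}

\section{Notations and solution of the open chain}\label{sec:open}

All estimates are first proved for the {\it open chain} on the sites
$|n|\le N$, with constants independent of $N$. This is system \eqref{2d} with
the terms containing $q_{\pm(N+1)}$ omitted; in this section and in
Lemma~\ref{lem:finite}, $F$ denotes the truncated force. Fix data
$q_n(\cdot,0)\in C^2(\R)$ and $\pa_tq_n(\cdot,0)\in C^1(\R)$. We use the
following notations.
\begin{itemize}
\item {\it The characteristic coordinates} are $u=y-t$ and $v=y+t$, so that
$\pa_t^2-\pa_y^2=-4\pa_u\pa_v$. The backward triangle of a point is
$\triangle(y,t)=\{(y',s)\colon 0\le s\le t,\ |y'-y|\le t-s\}$, and
$\mathcal Gg(y,t)=\frac12\iint_{\triangle(y,t)}g$.

\item {\it The Jacobi matrix} $H[y]$ has the entries $a_n(y)$, $b_n(y)$ obtained
from the initial data at the point $y$ by \eqref{flaschka}. Its propagator is
defined by $\pa_vM(u,v)=H[v]M(u,v)$ and $M(u,u)=1$. Then also
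$\pa_uM=-MH[u]$.

\item {\it The exterior powers.} For a set $S$ of sites let $\delta_S$ be the
wedge product, in increasing order, of the basis vectors $\delta_k$, $k\in S$.
The entries of the induced map $M^\wedge$ in this basis are the minors of $M$.
It is the propagator of the derivation $\hat H[y]$ induced by $H[y]$, namely
\begin{equation}\label{hatH}
\hat H\delta_S=\Big(\sum_{k\in S}b_k\Big)\delta_S+\sum_{S'}a_{k(S,S')}\delta_{S'} .
\end{equation}
Here $S'$ runs over the sets obtained by moving one element of $S$ across a bond
$(k,k+1)$, $k=k(S,S')$, to a vacant site. No signs occur, because such a move
preserves the order.

\item {\it The tau functions} are the leading principal minors
$\tau_n(u,v)=\langle\delta_{S_n},M^\wedge(u,v)\delta_{S_n}\rangle$, where
$S_n=\{-N,\dots,n\}$. We set $\tau_{-N-1}=1$.
\end{itemize}
Let $u\le v$ and expand $M^\wedge$ in powers of the off-diagonal part of
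\eqref{hatH}. Each entry becomes a sum of integrals of products of factors
$a_k(y')$ and $\exp\int b_k$. Consequently,
\begin{equation}\label{TP}
\text{all entries of $M^\wedge(u,v)$ are nonnegative, and }\tau_n(u,v)>0 .
\end{equation}

\begin{Lemma}\label{lem:formula}
The open chain has a unique global $C^2$ solution, given by
\begin{equation}\label{formula}
q_n(y,t)=\frac{q_n(u,0)+q_n(v,0)}2-\log\frac{\tau_n(u,v)}{\tau_{n-1}(u,v)} .
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{TP} the right-hand side is of class $C^2$ for $t\ge0$. Let $n<N$ and
$B=\sum_{k\le n}b_k$. Denote by $\tau^{10}$, $\tau^{01}$, $\tau^{11}$ the minors
obtained from $\tau_n$ by replacing the index $n$ by $n+1$ in the rows, in the
columns, and in both. By \eqref{hatH},
\begin{gather*}
\pa_v\tau_n=B(v)\tau_n+a_n(v)\tau^{10},\qquad
-\pa_u\tau_n=B(u)\tau_n+a_n(u)\tau^{01},\\
-\pa_u\pa_v\tau_n=B(u)B(v)\tau_n+B(u)a_n(v)\tau^{10}+B(v)a_n(u)\tau^{01}
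+a_n(u)a_n(v)\tau^{11}.
\end{gather*}
The Desnanot--Jacobi identity
$\tau_n\tau^{11}-\tau^{10}\tau^{01}=\tau_{n+1}\tau_{n-1}$ gives
\[
(\pa_t^2-\pa_y^2)\log\tau_n=4a_n(u)a_n(v)\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}
=\E^{q_n-q_{n+1}},
\]
with $q$ defined by \eqref{formula}. For $n=N$ and $n=-N-1$ the left-hand side
vanishes. Hence $q$ solves the equation. At $t=0$ we have $\tau_n=1$ and
$\pa_t\log\tau_n=2B$, so $q$ has the prescribed data. Uniqueness follows from
d'Alembert's formula and Gronwall's inequality on each triangle.
\end{proof}

\begin{Lemma}\label{lem:riemann}
The derivative of $\sum_{k\le n}q_k(y,t)$ with respect to the initial velocities,
in the direction $\beta$, equals
\[
\frac12\sum_m\int_u^v\pi_n(m,y')\beta_m(y')\dd y',\qquad\text{where}\quad
0\le\pi_n(m,y')\le1 .
\]
The derivative of $q_n(y,t)$ has the kernel $\frac12(\pi_n-\pi_{n-1})$, of
modulus at most $\frac12$.
\end{Lemma}

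\begin{proof}
By \eqref{formula} we have to differentiate $-\log\tau_n$. The variation of
$\hat H[y']$ is diagonal and multiplies $\delta_S$ by
$-\frac12\sum_{m\in S}\beta_m(y')$. Duhamel's formula for $M^\wedge$ yields the
claim with
\[
\pi_n(m,y')=\frac1{\tau_n}\sum_{S\ni m}
\big\langle\delta_{S_n},M^\wedge(y',v)\delta_S\big\rangle
\big\langle\delta_S,M^\wedge(u,y')\delta_{S_n}\big\rangle .
\]
All terms are nonnegative by \eqref{TP}, and the sum over all $S$ equals
$\tau_n$.
\end{proof}

The bound is the same for all data, so it can be integrated.

\begin{Theorem}\label{th:duhamel}
Let $q$ solve the open chain, and let $\ti q\in C^2$ solve
$(\pa_t^2-\pa_y^2)\ti q=F(\ti q)+f$ with a continuous force $f$. Suppose that the
initial positions coincide and that the initial velocities differ by $\beta$.
Put $d=\ti q-q$. Then $|d_n(y,t)|$ and $|\sum_{k\le n}d_k(y,t)|$ are both
bounded by
\[
\frac12\sum_m\bigg(\int_{y-t}^{y+t}|\beta_m|+\iint_{\triangle(y,t)}|f_m|\bigg).
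\]
\end{Theorem}

\begin{proof}
For $f=0$ integrate Lemma~\ref{lem:riemann} along the segment joining the two
sets of data. By the triangle inequality it remains to treat $\beta=0$.

Fix $(n,y,t)$. Let $q^{[s]}$ be the unforced solution which has the same data as
$\ti q$ at time $s$, and let $G(s)$ be either $q^{[s]}_n(y,t)$ or
$\sum_{k\le n}q^{[s]}_k(y,t)$. By \eqref{formula}, $G$ is continuous, and we have
to estimate $G(t)-G(0)$. At time $s+h$ the positions of $q^{[s+h]}$ and $q^{[s]}$
differ by $o(h)$, and their velocities differ by $hf(\cdot,s)+o(h)$, uniformly
on compact sets. The right-hand side of \eqref{formula} is locally Lipschitz in
the data with respect to the uniform norm on $[u,v]$, so the first difference
contributes $o(h)$. To the second we apply the case $f=0$. Thus
\[
\limsup_{h\downarrow0}\frac{|G(s+h)-G(s)|}h\le
\frac12\sum_m\int_{|y'-y|\le t-s}|f_m(y',s)|\dd y' ,
\]
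and integration over $s\in[0,t]$ finishes the proof.
\end{proof}

\section{Uniform stability estimate and passage to the infinite lattice}

A change of the initial positions can be traded for a force which acts for a
short time.

\begin{Lemma}\label{lem:finite}
Let $q$ solve the open chain with $\E^{q_n-q_{n+1}}\le A$ for $t\le1$. Let
$\ti q$ be the solution with data \eqref{pert}, where $\varrho\le\varrho_0$, and
put $d=\ti q-q$. There is a constant $C=C(A,\varrho_0)$, independent of $N$, such
that for all $n$ and $y$
\[
|d_n(y,t)|\le C\varrho\quad\text{for } t\ge0,\qquad
\Big|\sum_{k\le n}d_k(y,t)\Big|\le C\varrho\quad\text{for } t\ge1 .
\]
\end{Lemma}

\begin{proof}
We have $d=d^0+\mathcal G\big(F(q+d)-F(q)\big)$, where $d^0$ solves the free wave
equation with data $(\alpha,\beta)$. D'Alembert's formula shows that $|d^0|$,
$\|d^0(t)\|_1$ and $\|\pa_td^0(t)\|_1$ are at most $\varrho$ for $t\le1$. By a
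continuity argument on each triangle there is $t_0=t_0(A,\varrho_0)\in(0,1]$ such
that $|d|\le\varrho_0+1$ for $t\le t_0$. For these times and $0\le c\le1$,
\begin{equation}\label{lip}
|F_n(q+cd)-F_n(q)|\le C\big(|d_{n-1}|+|d_n|+|d_{n+1}|\big).
\end{equation}
We also have
\[
|\mathcal Gg|\le\frac12\int_0^t\|g(s)\|_1\dd s,\quad
\|\mathcal Gg(t)\|_1\le\int_0^t(t-s)\|g(s)\|_1\dd s,\quad
\|\pa_t\mathcal Gg(t)\|_1\le\int_0^t\|g(s)\|_1\dd s .
\]
Iterate the integral equation using \eqref{lip}; the remainders tend to zero
since $d$ is bounded. This gives
\begin{equation}\label{short}
\sup_{n,y}|d_n(y,t)|+\|d(t)\|_1+\|\pa_td(t)\|_1\le C\varrho,\qquad t\le t_0 .
\end{equation}

Let $\chi(t)\in[0,1]$ be smooth, equal to $0$ near $t=0$ and to $1$ for
$t\ge t_0$. The function $q+\chi d$ has the same data as $q$, coincides with
$\ti q$ for $t\ge t_0$, and solves the forced equation with
\[
f=\chi''d+2\chi'\pa_td+\chi\big(F(q+d)-F(q)\big)-\big(F(q+\chi d)-F(q)\big).
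\]
This force vanishes for $t\ge t_0$, and $\int\|f(t)\|_1\dd t\le C\varrho$ by
\eqref{lip} and \eqref{short}. Theorem~\ref{th:duhamel} gives both estimates for
$t\ge t_0$.
\end{proof}

\begin{Lemma}\label{lem:trunc}
Let $q$ be admissible and let $q^N$ solve the open chain with the same data on
$|n|\le N$. Then $|q^N_n-q_n|\le A_TT^2$ for $t\le T$, and for each $n$ we have
$q^N_n\to q_n$ uniformly on $\R\times[0,T]$.
\end{Lemma}

\begin{proof}
The restriction of $q$ to $|n|\le N$ solves the open chain with forces of modulus
at most $A_T$ at the two end sites. Theorem~\ref{th:duhamel} gives the first
claim. Hence $\E^{q^N_n-q^N_{n+1}}$ is bounded uniformly in $N$. Let $\sigma_j(t)$
be the supremum of $|q^N_n-q_n|$ over $y\in\R$ and $|n|\le N-j$. The integral
equation yields $\sigma_{j+1}(t)\le C\int_0^t(t-s)\sigma_j(s)\dd s$ with $C$
independent of $N$, and therefore $\sigma_j(t)\le A_TT^2(CT^2)^j/(2j)!$.
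\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stab}]
Let $q^N$ and $\ti q^N$ solve the open chain with the unperturbed and the
perturbed data. By Lemma~\ref{lem:trunc}, the assumption of
Lemma~\ref{lem:finite} holds for $q^N$ with $A=A_1\E^{2A_1}$. Thus
$|\ti q^N-q^N|\le C\varrho$ for all $t$ and $N$. In particular,
$\exp(\ti q^N_n-\ti q^N_{n+1})$ is bounded on $[0,T]$ uniformly in $N$. The proof
of Lemma~\ref{lem:trunc}, applied to $\ti q^{N'}$ and $\ti q^N$ with $N'>N$,
shows that $\ti q^N_n$ converges uniformly on $\R\times[0,T]$. The limit $\ti q$
solves the integral form of \eqref{2d} and is therefore of class $C^2$. It is
admissible and satisfies \eqref{main}.

By Lemma~\ref{lem:trunc}, every admissible solution is the limit of the
open-chain solutions with its data. This proves uniqueness, and it also carries
Theorem~\ref{th:duhamel} with $f=0$ over to \eqref{main2}.
\end{proof}

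\section{Reduction of the perturbed wave to a Fredholm determinant}\label{sec:det}

In this section and the next, $q$ is a bounded solution of \eqref{tl}. Until the
last paragraph of Section~\ref{sec:limit} we assume that $\alpha$ and $\beta$ are
supported in $|n|\le L$, $|y|\le L$, with $L\ge1$.

Let $P_n(t)$ be the orthogonal projection onto $\E^{tH}\mathcal H_n$, where
$\mathcal H_n=\ell^2(\{k\le n\})$. We recall its relation to the flow
\cite{dlt}. Let $K(t)$ be the skew-symmetric tridiagonal matrix with the same
subdiagonal as $H(t)$, and let $Q'=QK$, $Q(0)=1$. The Lax equation says that
$H(t)=Q^{\top}HQ$. The operator $R=Q^{\top}\E^{tH}$ solves $R'=(H(t)-K)R$, and
$H(t)-K$ is upper triangular. Hence $R\mathcal H_n=\mathcal H_n$ and
$\E^{tH}\mathcal H_n=Q\mathcal H_n$. With $\psi_\la=\psi_\la(\cdot,0)$ and
$e_n(t)=Q(t)\delta_n$ we obtain
\begin{equation}\label{proj}
P_n(t)-P_{n-1}(t)=e_n(t)e_n(t)^{\top},\qquad
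\theta_\la(n,t)=\langle\psi_\la,P_n(t)\psi_\la\rangle .
\end{equation}

For $\zeta\in\C$ let $H_\zeta[y]$ be the Jacobi matrix with the entries
\[
a(n,0)\E^{\zeta(\alpha_n(y)-\alpha_{n+1}(y))/2},\qquad b(n,0)-\tfrac12\zeta\beta_n(y).
\]
For real $\zeta$ it belongs to the perturbation $(\zeta\alpha,\zeta\beta)$. Let
$W_\zeta$ be the value at $y=L$ of the solution of
\[
\pa_yW=\E^{-yH}\big(H_\zeta[y]-H\big)\E^{yH}W,\qquad W|_{y=-L}=1 .
\]
Only finitely many entries of $H_\zeta[y]-H$ are nonzero. Thus $W_\zeta-1$ is an
entire trace class valued function of $\zeta$, and
$\|W_\zeta-1\|_{\rm tr}\le C|\zeta|$ for $|\zeta|\le1$. For operators
$0\le P\le1$ we define
\[
\mathcal D(P)=\det\big(1+P(W_1-1)\big).
\]
Write $W_1-1=K_1K_2$ with Hilbert--Schmidt factors. Then
$\mathcal D(P)=\det(1+K_2PK_1)$, which shows that $\mathcal D$ is continuous
under weak convergence of $P$. For the standard properties of determinants used
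here see \cite{simon}.

All these objects can also be formed from the truncation $H^N$ of $H$ to
$|n|\le N$, extended by zero, where $N>L+1$. As $N\to\infty$ we have $H^N\to H$
strongly. Hence $W^N_\zeta-W_\zeta\to0$ in trace norm. Also $P_n^N(t)\to P_n(t)$
strongly, because $P_n(t)=E(E^{\top}E)^{-1}E^{\top}$ with
$E=\E^{tH}|_{\mathcal H_n}$, and $E^{\top}E\ge\E^{-2t\|H\|}$. The determinants
converge as well. It therefore suffices to prove the next lemma for the open
chain with constants independent of $N$. For that chain
Lemma~\ref{lem:finite} applies with $A=4\|H\|^2$.

\begin{Lemma}\label{lem:det}
There are $C,\gamma>0$ such that for all $n$, all $t\ge2L$ and all
$|y|\le\sqrt{t/2}$, we have $C^{-1}\le\mathcal D(P_n(t))\le C$ and
\[
\bigg|\ti q_n(y,t)-q_n(t)-\log\frac{\mathcal D(P_{n-1}(t))}{\mathcal D(P_n(t))}\bigg|
\le C\bigg(\frac{|y|}{\sqrt t}\bigg)^{\gamma}.
\]
\end{Lemma}

\begin{proof}
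Fix $t$, put $T=t/2\ge L$, and consider the entire function of $(y,\zeta)$
\[
D_n(y,\zeta)=\det\big(1+P_n(t)\E^{yH}(W_\zeta-1)\E^{-yH}\big)
=\sum_{k\ge0}D_{n,k}(y)\zeta^k .
\]
Note that $D_n(0,1)=\mathcal D(P_n(t))$.

{\it Step 1. Bounds for real $y$.} If $y\in[-T,T]$, then $u\le-L$ and $v\ge L$.
The propagator of $H_\zeta[\cdot]$ equals
\[
\E^{vH}W_\zeta\E^{-uH}=\E^{tH}\big(\E^{yH}W_\zeta\E^{-yH}\big)\E^{tH}.
\]
Its leading principal minor is $\det(E^{\top}\E^{yH}W_\zeta\E^{-yH}E)$, and that
of the unperturbed propagator is $\det(E^{\top}E)$. The quotient of the two is
$D_n(y,\zeta)$. By \eqref{formula},
\begin{equation}\label{sumd}
\sum_{k\le n}\big(\ti q_k(y,t)-q_k(t)\big)=-\log D_n(y,1),
\end{equation}
and similarly for other real $\zeta$. Lemma~\ref{lem:finite} gives
$C^{-1}\le D_n(y,\zeta)\le C$ for $\zeta\in[-2,2]$.

For complex $\zeta$ use the expansion that led to \eqref{TP}. The modulus of each
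integrand is the corresponding integrand for $\re\zeta$, so
$|D_n(y,\zeta)|\le D_n(y,\re\zeta)$. Cauchy's estimate on $|\zeta|=2$ yields
\begin{equation}\label{real}
|D_{n,k}(y)|\le C2^{-k},\qquad y\in[-T,T].
\end{equation}

{\it Step 2. Bounds for complex $y$.} Put $c=2\|H\|$. On the circle
$|\zeta|=\E^{-c|\re y|}$ the trace norm of $\E^{yH}(W_\zeta-1)\E^{-yH}$ is bounded
by a constant, and so is $|D_n(y,\zeta)|$. Hence
\begin{equation}\label{complex}
|D_{n,k}(y)|\le C\E^{ck|\re y|},\qquad y\in\C .
\end{equation}
In the right half plane slit along $(0,T]$ take the branch of $\sqrt{y^2-T^2}$
that behaves like $y$ at infinity. Its real part vanishes on the boundary and
differs from $\re y$ by at most $T$. By \eqref{real} and \eqref{complex}, the
subharmonic function $\log|D_{n,k}(y)|-ck\re\sqrt{y^2-T^2}$ is bounded above, and
on the boundary it is at most $\log C$. By the Phragm\'en--Lindel\"of principle it
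is at most $\log C$ everywhere. The left half plane is treated in the same way.

For $|y|\le\sqrt T$ we have $|\re\sqrt{y^2-T^2}|\le|y|^2/T\le1$. Thus
$|D_{n,k}|\le C\E^{ck}$ in this disc, and the Schwarz lemma gives
$|D_{n,k}(y)-D_{n,k}(0)|\le2C\E^{ck}|y|/\sqrt T$ there. Together with
\eqref{real} we get for real $|y|\le\sqrt T$
\[
|D_n(y,1)-D_n(0,1)|\le2C\sum_{k\ge0}\min\bigg(2^{-k},\E^{ck}\frac{|y|}{\sqrt T}\bigg)
\le C'\bigg(\frac{|y|}{\sqrt t}\bigg)^{\gamma},\qquad\gamma=\frac{\log2}{c+\log2}.
\]
It remains to subtract \eqref{sumd} for $n$ and $n-1$.
\end{proof}

\begin{Lemma}\label{lem:kappa}
Let $\mathcal D$, $\mathcal D'$ belong to two compactly supported perturbations
$(\alpha,\beta)$, $(\alpha',\beta')$ of size at most $\varrho_0$. For $\mu\in\R$
let $P$ be either $\one_{(\mu,\infty)}(H)$ or $\one_{[\mu,\infty)}(H)$. Then
$\mathcal D(P)>0$ and
\[
|\log\mathcal D(P)-\log\mathcal D'(P)|\le C\varrho(\alpha-\alpha',\beta-\beta'),
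\]
where $C$ depends only on $\|H\|$ and $\varrho_0$. Here the primes label the
second perturbation and are not derivatives.
\end{Lemma}

\begin{proof}
Consider the open chain. By Lemma~\ref{lem:finite} the first perturbed solution
satisfies the assumption of that lemma with $A=A(\|H\|,\varrho_0)$. Apply the
lemma once more, now with this solution as the unperturbed one. By \eqref{sumd}
the claimed inequality holds with $P_n(t)$ in place of $P$, for large $t$.

By \eqref{hatH} and the Perron--Frobenius theorem, the direction of
$\E^{t\hat H}\delta_{S_n}$ converges as $t\to\infty$ to that of the top
eigenvector of $\hat H$. That is, $P_n(t)$ converges to the spectral projection
belonging to the $|S_n|$ largest eigenvalues. Hence the inequality holds for
$\one_{(\mu,\infty)}(H^N)$ and every $\mu$. The choice $\alpha'=\beta'=0$ shows
that the determinants stay in a compact subset of $(0,\infty)$. If $\mu$ is not an
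eigenvalue of $H$, these projections converge strongly as $N\to\infty$. The
remaining cases follow by one-sided limits in $\mu$.
\end{proof}

For an eigenvalue $\la$ of $H$ we can now define
\begin{equation}\label{kappa}
\kappa_\la=\frac{\mathcal D\big(\one_{[\la,\infty)}(H)\big)}
{\mathcal D\big(\one_{(\la,\infty)}(H)\big)} .
\end{equation}
Lemma~\ref{lem:kappa} gives $|\log\kappa_\la|\le C\varrho$. Eigenvalues of Jacobi
operators are simple, and a determinant is affine along a rank one perturbation.
Therefore
\begin{equation}\label{affine}
\mathcal D\big(\one_{(\la,\infty)}(H)+\theta\psi_\la\psi_\la^{\top}\big)
=\mathcal D\big(\one_{(\la,\infty)}(H)\big)\big(1+(\kappa_\la-1)\theta\big),
\qquad 0\le\theta\le1 .
\end{equation}
Moreover, $|\kappa_\la-1|\le C\|(W_1-1)^{\top}\psi_\la\|$. Since $W_1-1$ is
compact, $\kappa_\la\to1$ along any sequence of distinct eigenvalues.

\section{Limits of the projections and conclusive analysis}\label{sec:limit}

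It remains to find the weak limits of $P_n(t)$ as $t\to\infty$, with $n$ varying
arbitrarily. They are determined by the following inequality.

\begin{Lemma}\label{lem:rp}
For all $m,n\in\Z$ and $0\le s\le t$,
\[
\big\|(1-P_n(t))\E^{sH}\delta_m\big\|\,\big\|P_n(t)\E^{-sH}\delta_m\big\|\le1 .
\]
\end{Lemma}

\begin{proof}
It suffices to consider the open chain. Put $P=P_n(t)$, $x=\E^{sH}\delta_m$,
$x'=\E^{-sH}\delta_m$ and $\tau=\|\E^{t\hat H}\delta_{S_n}\|^2$. The unit vector
$w=\tau^{-1/2}\E^{t\hat H}\delta_{S_n}$ is the wedge product of an orthonormal
basis of the range of $P$.

Let $Z$ be the diagonal projection onto the span of the vectors $\delta_S$ with
$m\in S$. It is the derivation induced by $\delta_m\delta_m^{\top}$. Hence
$X=\E^{s\hat H}Z\E^{-s\hat H}$ is induced by $xx'^{\top}$. Denoting contraction by
$\iota$, we have
\[
Xw=x\wedge\iota_{x'}w=\langle x,Px'\rangle w+(1-P)x\wedge\iota_{Px'}w .
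\]
The two terms are orthogonal, and the second has norm $\|(1-P)x\|\,\|Px'\|$. On
the other hand,
\[
\|Xw\|^2=\tau^{-1}\big\langle\delta_{S_n},
\E^{(t-s)\hat H}Z\E^{2s\hat H}Z\E^{(t-s)\hat H}\delta_{S_n}\big\rangle\le1 ,
\]
because by \eqref{TP} the scalar product can only increase when $Z$ is replaced
by the identity.
\end{proof}

\begin{Lemma}\label{lem:fermi}
Let $t_j\to\infty$ and $n_j\in\Z$, and suppose that $P_{n_j}(t_j)\to P$ weakly.
Then there are $\mu\in\R$ and $\theta\in[0,1]$ such that
\[
P=\one_{(\mu,\infty)}(H)+\theta\,\one_{\{\mu\}}(H).
\]
\end{Lemma}

\begin{proof}
We have $0\le P\le1$. By weak lower semicontinuity of the norm,
Lemma~\ref{lem:rp} holds for $P$ and all $s\ge0$. Consider the compactly
supported vector measures
\[
\nu_m^+(B)=(1-P)\one_B(H)\delta_m,\qquad\nu_m^-(B)=P\one_B(H)\delta_m ,
\]
and put $\mu_m^+=\sup\supp\nu_m^+$ and $\mu_m^-=\inf\supp\nu_m^-$, with
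$\sup\varnothing=-\infty$ and $\inf\varnothing=+\infty$.

{\it Step 1. We have $\mu_m^+\le\mu_m^-$.} Let $\sigma^\pm$ be nonzero scalar
components of $\nu_m^\pm$, and let $\sigma$ be the convolution of $\sigma^+$ with
the reflection of $\sigma^-$. The Laplace transform
\[
\int\E^{s\la}\dd\sigma=\int\E^{s\la}\dd\sigma^+\int\E^{-s\la}\dd\sigma^-
\]
is of exponential type. It is bounded on the imaginary axis and, by
Lemma~\ref{lem:rp}, for $s\ge0$. By the Phragm\'en--Lindel\"of principle it is
bounded in the right half plane, so $\supp\sigma\subset(-\infty,0]$ by the
Paley--Wiener theorem. Titchmarsh's convolution theorem
\cite[Theorem~4.3.3]{horm} states that the convex hull of the support of a
convolution of compactly supported measures is the sum of the convex hulls of
their supports. Hence $\sup\supp\sigma^+\le\inf\supp\sigma^-$.

{\it Step 2. We have $\sup_m\mu_m^+\le\inf_m\mu_m^-$.} Otherwise choose $c$
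strictly between these numbers. Let $\mathcal N^+$ be the set of vectors $x$ with
$(1-P)\one_B(H)x=0$ for all Borel sets $B\subset(c,\infty)$. Let $\mathcal N^-$ be
the set of vectors $x$ with $P\one_B(H)x=0$ for all Borel sets
$B\subset(-\infty,c)$. Both are closed $H$-invariant subspaces, and both are
proper by the choice of $c$. By Step~1 every $\delta_m$ lies in one of them.

A proper closed invariant subspace cannot contain two consecutive vectors
$\delta_m$, $\delta_{m+1}$. So one of the subspaces contains all odd $\delta_m$
and the other one all even $\delta_m$. Their orthogonal complements provide
nonzero vectors $x,x'\in\ell^2(\Z)$ such that $x$ and $Hx$ vanish at odd sites,
while $x'$ and $Hx'$ vanish at even sites. With $a_k=a(k,0)$ this means
\[
a_{2k}x_{2k}+a_{2k+1}x_{2k+2}=0,\qquad a_{2k+1}x'_{2k+1}+a_{2k+2}x'_{2k+3}=0 .
\]
Then $a_{2k}x_{2k}x'_{2k+1}$ is a nonzero constant, which is impossible for square
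summable sequences.

Finally, choose a real $\mu$ with $\sup_m\mu_m^+\le\mu\le\inf_m\mu_m^-$. Then
$(1-P)\one_{(\mu,\infty)}(H)=0$ and $P\one_{(-\infty,\mu)}(H)=0$. The claim
follows because $P$ is self-adjoint and $\one_{\{\mu\}}(H)$ has rank at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:asym}]
The term of \eqref{asym} which belongs to $\la$ equals
\begin{equation}\label{term}
-\int_{\theta_\la(n-1,t)}^{\theta_\la(n,t)}\frac{(\kappa_\la-1)\dd s}{1+(\kappa_\la-1)s}.
\end{equation}
By \eqref{proj} the interval of integration has length
$\langle\psi_\la,e_n(t)\rangle^2$, and these lengths add up to at most $1$. Since
$\kappa_\la\to1$, the series in \eqref{asym} converges uniformly in $n$ and $t$.
Denote its sum by $\Sigma(n,t)$. By Lemma~\ref{lem:det} it is enough to show that
every sequence $(n_j,t_j)$ with $t_j\to\infty$ has a subsequence along which
\begin{equation}\label{goal}
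\log\frac{\mathcal D(P_{n_j-1}(t_j))}{\mathcal D(P_{n_j}(t_j))}-\Sigma(n_j,t_j)\to0 .
\end{equation}
We may assume that $P_{n_j}(t_j)\to P$, $P_{n_j-1}(t_j)\to P'$ and
$e_{n_j}(t_j)\to e$ weakly. Then $P-P'=ee^{\top}$. The first term of \eqref{goal}
tends to $\log(\mathcal D(P')/\mathcal D(P))$, and $\Sigma$ converges term by
term. If $e=0$, both limits vanish.

Let $e\ne0$. By Lemma~\ref{lem:fermi}, $P$ and $P'$ are step functions of $H$,
with thresholds $\mu$ and $\mu'$, say. Hence $ee^{\top}$ commutes with $H$, and
$e$ is a multiple of an eigenvector $\psi_\la$. The numbers
$\theta=\langle\psi_\la,P\psi_\la\rangle$ and
$\theta'=\langle\psi_\la,P'\psi_\la\rangle$ satisfy $\theta>\theta'$. Thus
$\theta>0$ and $\theta'<1$, which forces $\mu\le\la\le\mu'$. Since $P=P'$ on
$\psi_\la^\perp$, we conclude that
\[
P=\one_{(\la,\infty)}(H)+\theta\psi_\la\psi_\la^{\top},\qquad
P'=\one_{(\la,\infty)}(H)+\theta'\psi_\la\psi_\la^{\top}.
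\]
By \eqref{affine} the first term of \eqref{goal} tends to
$\log\frac{1+(\kappa_\la-1)\theta'}{1+(\kappa_\la-1)\theta}$. By \eqref{proj} this
is also the limit of the term of $\Sigma$ which belongs to $\la$, and all other
terms tend to zero. This proves the theorem for compactly supported
perturbations.

A general perturbation with $\varrho<\infty$ is the limit, in the norm $\varrho$,
of compactly supported ones obtained by cutting off. The corresponding solutions
converge to $\ti q$ uniformly in $(n,y,t)$, by Theorem~\ref{th:stab} applied to
the admissible solution $\ti q$. By Lemma~\ref{lem:kappa} the numbers
$\log\kappa_\la$ converge uniformly in $\la$, and we take their limits as the
definition. By \eqref{term} the sums $\Sigma(n,t)$ converge uniformly in $(n,t)$.
Hence \eqref{asym} passes to the limit.
\end{proof}

\section{Nonintegrable chains and the shock wave}

\begin{proof}[Proof of Theorem \ref{th:fpu}]
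All constants depend only on $\|H\|$, and $\|\cdot\|$ is the norm of
$\ell^\infty(\Z)$. The difference $d=\ti q-q$ solves an ordinary differential
equation in $\ell^\infty$ with a Lipschitz right-hand side as long as $\|d\|<1$.
Let $[0,T)$ be the maximal interval on which $\|d\|+\|\pa_td\|<1$. It suffices to
prove \eqref{shadow} on this interval, because then the right-hand side must
exceed $\frac12$ before $T$ is reached. For $t<T$ we have
$\|\pa_t^2\ti q-F(\ti q)\|\le2\eta$, and therefore
\begin{equation}\label{dd}
\|\pa_t^2d\|\le C(\|d\|+\eta).
\end{equation}
Gronwall's inequality gives \eqref{shadow} for $t\le1$.

Suppose that $T>1$. Let $\chi(t)\in[0,1]$ be smooth, equal to $0$ near $t=0$ and
to $1$ for $t\ge1$. Then $\bar q=q+\chi d$ has the same data as $q$ and satisfies
$\pa_t^2\bar q=F(\bar q)+f$ with $\|f(t)\|\le C\eta$. The Jacobi operator of
$\bar q$ has norm at most $C$. By isospectrality the same holds, at all times, for
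the Toda solution $q^{[s]}$ which starts from the data of $\bar q$ at time $s$.

The Toda flow is continuously differentiable on the affine space
$(q(0)+\ell^\infty)\times\ell^\infty$. Differentiating $q^{[s]}(t)$ with respect
to $s$, we obtain Alekseev's formula
\[
\bar q_n(t)-q_n(t)=\int_0^t\sum_m\Gamma_{nm}(t,s)f_m(s)\dd s,
\]
where $\Gamma_{nm}(t,s)$ is the derivative of $q^{[s]}_n(t)$ with respect to the
velocity of the particle $m$ at time $s$. Apply \eqref{main2} to two plane waves
whose velocities differ at the site $m$ only. This gives
\[
|\Gamma_{nm}(t,s)|\le t-s .
\]
As a function of $n$ and $t$, $\Gamma$ solves the linearized equation, which has
bounded coefficients and couples nearest neighbors only. Gronwall's inequality
with the weight $\E^{|n-m|}$ gives
$|\Gamma_{nm}(t,s)|\le(t-s)\E^{C(t-s)-|n-m|}$. We use the first bound for
$|n-m|\le C(t-s)$ and the second one otherwise. Then
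$\sum_m|\Gamma_{nm}(t,s)|\le C(1+t)^2$, so that $\|d(t)\|\le C\eta(1+t)^3$.
Finally, $\|\pa_td(t)\|$ is at most a constant times the supremum of
$\|d\|+\|\pa_t^2d\|$ over $[t-1,t]$, and \eqref{dd} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part $(ii)$ follows from \eqref{EM} and \eqref{shadow}. For part $(i)$ recall that
$H$ has finitely many eigenvalues \cite{em}. By \eqref{asym}, \eqref{term} and
\eqref{EM} it suffices to show for each of them that $\psi_\la(n,t)\to0$,
uniformly for $\frac nt\in\mathcal I^j_{\varepsilon/2}$.

Suppose that this fails along a sequence $(n_i,t_i)$, and shift the origin of the
lattice to $n_i$. Apply \eqref{EM} with $\varepsilon/4$ in place of
$\varepsilon$. Since the isospectral torus is compact and invariant under shifts,
a subsequence of the shifted operators $H(t_i)$ converges entrywise to a finite
gap operator. A further subsequence of the shifted eigenvectors converges weakly
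to a nonzero eigenvector of this operator. This is a contradiction, because
finite gap operators have purely absolutely continuous spectrum
\cite[Chapters~8 and~9]{tjac}.
\end{proof}

\end{document}
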